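# Exact transition time and spike profile in the nonlinear quench dynamics of a confined Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** After an interaction quench, the Higgs oscillation of a Fermi superfluid in a cigar-shaped trap is interrupted by a spike. Its time, $t_c=1/(2f_\parallel)$, has so far been inferred from numerics in the Anderson approximation and from a linearized rephasing argument. We derive it from the nonlinear Bogoliubov-de Gennes equations without either approximation, for any quench strength and any finite number of subbands. The pair amplitude has square-root cusps exactly at the multiples of $t_c$. Their profile is given in closed form and is an undamped copy of the initial gap, mirrored at odd multiples. For the reduced BCS model we further prove that, after a downward quench of any depth, $t_c$ is the sharp limit up to which the gap follows the continuum solution with exponential accuracy.

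## I. Introduction

In an ultracold Fermi gas both the pairing interaction and the confinement are under experimental control [1]. A sudden change of the interaction excites the Higgs amplitude mode of the order parameter, which has been observed in the time domain [2]. For homogeneous systems the mean-field dynamics is well understood. Depending on the quench, the gap vanishes, relaxes through damped oscillations, or oscillates persistently [3–5].

Confinement adds a further time scale. Following work on nanowires [6], Hannibal *et al.* [7] found that in a cigar-shaped trap the damped oscillation ends with a spike and becomes irregular. By linearizing in the quench, they traced the transition time $t_c=1/(2f_\parallel)$ to the rephasing of neighboring quasiparticle oscillators. Later numerical studies found spikes at the same time after deep quenches [8], and chaotic motion after other strong quenches [9].

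These studies use the Anderson approximation, which pairs each trap level only with itself. It is uncontrolled when the gap exceeds the axial level spacing, as it does in Ref. [7]. To our knowledge, it has not been shown that $t_c$ survives without this approximation, and the shape of the spike has not been calculated.

In this paper we remove both the linearization and the Anderson approximation, and obtain the time and the profile of every spike. We then ask how accurately the oscillation before the first spike follows the continuum theory, and answer this nonperturbatively in the reduced BCS model.

Several ingredients have known counterparts. Singularities of linear Schrödinger equations recur after half a period of a harmonic trap [10], as does the contact of two atoms at unitarity [11]. The reduction of a contact interaction to a Volterra equation is standard [12], and quench-generated fast pairs were studied in Ref. [13]. It is also familiar that discrete levels imitate a continuum only for times below the inverse spacing [5,14]. Our second derivation uses the Lax matrix of the BCS model [15] and an idea from local inverse spectral theory [16].

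Section II sets up the equations of motion. Section III states and derives the two results, and Sec. IV discusses their scope.

## II. Theoretical approach

### A. Hamiltonian

We consider two equally populated spin states with the interaction $-g\delta(\mathbf r)$, in a harmonic trap with frequencies $\omega_\perp$ and $\omega_\parallel=2\pi f_\parallel$. As in Ref. [7], only the pairing field is kept in the mean-field decoupling.

The transverse motion is expanded in an arbitrary finite set of real oscillator functions $\chi_\nu(\mathbf r_\perp)$. All axial states are kept, and no regularization is then needed. We set $\hbar=m=\omega_\parallel=1$, so that $t_n\equiv n/(2f_\parallel)=n\pi$ and $t_c=t_1$. The one-particle Hamiltonian is

$$h=\varepsilon+\hat n,\qquad \hat n=\tfrac12(-\partial_z^2+z^2-1).$$

The diagonal matrix $\varepsilon$ contains the subband minima $\varepsilon_\nu$, measured from the chemical potential. The system may be resonant or off-resonant.

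The state is described by $\gamma_{\nu\lambda}(z,z')=\langle\Psi^\dagger_{\lambda\sigma}(z')\Psi_{\nu\sigma}(z)\rangle$ and by the symmetric kernel $\alpha_{\nu\lambda}(z,z')=\langle\Psi_{\lambda\downarrow}(z')\Psi_{\nu\uparrow}(z)\rangle$. With a bar denoting complex conjugation, the density matrix and the Bogoliubov-de Gennes (BdG) Hamiltonian are

$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},\qquad H=\begin{pmatrix}h&\Delta\\ \bar\Delta&-h\end{pmatrix},\qquad 0\le\Gamma\le1 .$$

The local pair amplitude $A(z)=\alpha(z,z)$ determines the gap,

$$\Delta(\mathbf r)=-g\sum_{\nu\lambda}\chi_\nu(\mathbf r_\perp)\chi_\lambda(\mathbf r_\perp)A_{\nu\lambda}(z).\tag{1}$$

In $H$ the gap acts as multiplication by the subband matrix $\Delta(z)=-gWA(z)$, where $W_{\nu\lambda,\nu'\lambda'}=\int\chi_\nu\chi_\lambda\chi_{\nu'}\chi_{\lambda'}\,d^2r_\perp$.

### B. Dynamics

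The equation of motion is $i\dot\Gamma=[H,\Gamma]$. Its upper right block reads

$$i\dot\alpha=h\alpha+\alpha h+\Delta-N,\qquad N=\gamma\Delta+\Delta\bar\gamma .\tag{2}$$

Let $\mathcal N=\hat n+1$. Before the quench the gas is in any stationary state with coupling $g_i>0$, gap matrix $\Delta_0\ne0$ and finite energy, $\operatorname{Tr}\mathcal N\gamma_0<\infty$. Superfluid ground states and thermal states are examples. At $t=0$ the coupling jumps to $g_f$. The quench strength $\eta=g_f/g_i-1\ne0$ need not be small.

By a *solution* we mean a $\Gamma(t)$ whose matrix elements in the oscillator basis obey the equation of motion, with $\operatorname{Tr}\mathcal N\gamma(t)$ bounded on bounded time intervals. Since $\Gamma^2\le\Gamma$ implies $\alpha\bar\alpha\le\gamma$, the $L^2$ norms satisfy

$$\|A\|^2\le2\|\alpha\|\,\|\partial_z\alpha\|\le C(\operatorname{Tr}\gamma)^{1/2}(\operatorname{Tr}\mathcal N\gamma)^{1/2}.\tag{3}$$

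Solutions exist for all times. To see this, truncate the axial basis. The resulting ordinary differential equations preserve $0\le\Gamma\le1$, $\operatorname{Tr}\gamma$ and the energy $2\operatorname{Tr}h\gamma-g_f\langle A,WA\rangle$. By Eq. (3), $\operatorname{Tr}\mathcal N\gamma$ is bounded uniformly in time and in the truncation. The matrix elements are therefore equicontinuous, and a subsequence converges. The uniform bound makes $\gamma$, $\alpha$ and $A$ converge in $L^2$, so the limit is a solution.

We use the spaces $\mathcal H^s$ with norms $\|f\|_s=\|\mathcal N^{s/2}f\|$. The space $\mathcal H^1$ consists of the functions with $f',zf\in L^2$. It lies in $L^\infty$ and is closed under products, and $\mathcal H^{2/3}\subset L^1$. An estimate in $\mathcal H^{-1}$ controls all spatial averages with weights in $\mathcal H^1$. For $|s|\le1$, replacing $\mathcal N$ by $\mathcal P+1$ gives an equivalent norm, where

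$$\mathcal P=-\tfrac14\partial_z^2+z^2-\tfrac12$$

is the number operator of the pair's center of mass.

## III. Results

### A. Full model: the spikes

Define

$$\kappa(t)=\frac{1}{\sqrt{2\pi(1-e^{-2it})}},\qquad [U(t)X]_{\nu\lambda}=e^{-i(\varepsilon_\nu+\varepsilon_\lambda+\mathcal P)t}X_{\nu\lambda},$$

with the principal square root, and

$$\ell(t)=1+\bigl|\ln|\sin t|\bigr|,\qquad c(s)=\sqrt{|s|/\pi}\;e^{i(\pi/4)\operatorname{sgn}s}.$$

**Result 1.** *For every solution and on every bounded time interval, $A(t)$ is absolutely continuous in $\mathcal H^{-1}$, and*

$$\dot A(t)=-i\eta\,\kappa(t)U(t)\Delta_0+O(\ell(t))\tag{4}$$

*for almost all $t$. Thus $A$ is Lipschitz continuous on closed intervals containing no $t_n$. For $n\ge1$ and $s\to0$, again in $\mathcal H^{-1}$,*

$$A_{\nu\lambda}(z,t_n+s)-A_{\nu\lambda}(z,t_n)=-\eta\,c(s)\,e^{-i(\varepsilon_\nu+\varepsilon_\lambda)t_n}\Delta_{0,\nu\lambda}\bigl((-1)^nz\bigr)+O(|s\ln|s||).\tag{5}$$

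*The averaged gap $\Delta_{\rm av}=V^{-1}\int\Delta\,d^3r$ of Ref. [7], with $V$ a fixed normalization volume, is Hölder continuous with exponent $2/3$ away from the $t_n$. At $t_n$ it obeys*

$$\Delta_{\rm av}(t_n+s)-\Delta_{\rm av}(t_n)=\frac{g_f\eta}{V}\,c(s)\,S_n+O(|s|^{2/3}),\tag{6}$$

$$S_n=\sum_\nu e^{-2i\varepsilon_\nu t_n}\int\Delta_{0,\nu\nu}(z)\,dz .$$

The coefficient of $c(s)$ in Eq. (5) has the $L^2$ norm $|\eta|\|\Delta_0\|\neq0$ for every $n$. Hence $t_c$ is exactly the first time after the quench at which the rate of change of the pair amplitude diverges. The cusp does not decay with $n$. It is also independent of the intervening dynamics, even if the gap has collapsed or moved chaotically in the meantime.

Physically, the quench emits pairs of atoms with large opposite momenta. They spend almost all their time outside the cloud. Since the trap is isochronous, they all meet again after half a period, at the mirror image of their point of origin.

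The cusp of $\Delta(\mathbf r)$ follows from Eq. (1). For $g_f\ne0$ it cannot vanish if the products $\chi_\nu\chi_\lambda$, $\nu\le\lambda$, are linearly independent, as they are for the lowest subband or the lowest three. For the lowest subband alone, with $g_f=4\pi\hbar^2|a_f|/m$ and $l_\perp=\sqrt{\hbar/m\omega_\perp}$, the leading term in physical units is

$$\Delta(\mathbf r,t_n+s)-\Delta(\mathbf r,t_n)\simeq2\eta\frac{|a_f|}{l_\perp}\sqrt{\frac{\omega_\perp|s|}{\pi}}\;e^{i\frac\pi4\operatorname{sgn}s-2i\varepsilon t_n/\hbar}\,\Delta_0\bigl(\mathbf r_\perp,(-1)^nz\bigr).$$

With several subbands, the terms of $S_n$ interfere with relative phases set by $nf_\perp/f_\parallel$ modulo one. The transverse confinement thus affects the height of a spike but not its time. The phases of $c(s)$ on the two sides of $t_n$ differ by $\pi/2$. Whenever $g_fS_n\ne0$, the modulus $|\Delta_{\rm av}|$ therefore has a cusp on at least one side.

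### B. Full model: derivation

We work on a fixed time interval, on which all constants $C$ may depend. The aim is to show that the nonlinear term $N$ contributes only a bounded amount to $\dot A$.

*Free pair propagation.* Let $\tau$ restrict a kernel to $z=z'$, and write $B_t=e^{-iht}Be^{-iht}$. In the coordinates $Z=(z+z')/2$ and $r=z-z'$, the operator $\hat n_z+\hat n_{z'}$ is the sum of $\mathcal P$ and the number operator of an oscillator of mass $1/2$. The eigenfunctions of the latter obey

$$\varphi_{2k+1}(0)=0,\qquad \varphi_{2k}(0)^2=\frac{4^{-k}}{\sqrt{2\pi}}\binom{2k}{k}\le(k+1)^{-1/2}.$$

A multiplication operator $X$ has the kernel $X(Z)\delta(r)$. The binomial series then gives, as an Abel sum,

$$\tau X_t=\sum_k\varphi_k(0)^2e^{-ikt}\,U(t)X=\kappa(t)U(t)X.\tag{7}$$

*Bounds for the nonlinear term.* Let $\|B\|_*$ be the trace norm of $\mathcal N^{1/2}B\mathcal N^{1/2}$, so that $\|B_t\|_*=\|B\|_*$ and $\|\gamma\|_*=\operatorname{Tr}\mathcal N\gamma$. By the singular value decomposition,

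$$B(z,z')=\sum_kb_kf_k(z)g_k(z')^T,\qquad \|f_k\|_1=\|g_k\|_1=1,\qquad\sum_kb_k=\|B\|_* .$$

For a matrix-valued weight $w(z)$, let $\|w\|_M$ be the norm of multiplication by $w$ on $\mathcal H^1$. It is finite for constant $w$, and $\|w\|_M\le C\|w\|_1$. The propagator preserves every $\mathcal H^s$ norm, and $h$ maps $\mathcal H^1$ to $\mathcal H^{-1}$. Estimating term by term, we obtain

$$\|\tau B_t\|_1\le C\|B\|_*,\qquad |\langle w,\tau B_t\rangle|+|\langle w,\partial_t\tau B_t\rangle|\le C\|w\|_M\|B\|_* .\tag{8}$$

For the derivative we used $|\langle w,(hf)g^T\rangle|\le\|hf\|_{-1}\|\bar wg\|_1$.

Applying the same decomposition to $\gamma$, and using $\|Xg\|_s\le C\|X\|_s\|g\|_1$ for $s=0,1$, gives

$$\|\gamma X+X\bar\gamma\|_*\le C\|\gamma\|_*\|X\|_1,\qquad\|\tau(\gamma X+X\bar\gamma)_t\|_0\le C\|\gamma\|_*\|X\|_0 .\tag{9}$$

*Regularity of the initial gap.* Equation (3) gives $\Delta_0\in L^2$, so the kernel of $N_0$ is square integrable. Put $H_2=h_z+h_{z'}$ and choose $\Lambda_0$ with $H_2+\Lambda_0\ge1$. The stationary form of Eq. (2) is

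$$\alpha_0=(H_2+\Lambda_0)^{-1}\bigl[-\Delta_0(Z)\delta(r)+N_0+\Lambda_0\alpha_0\bigr].$$

Apply $\tau$ and expand in eigenfunctions of $\mathcal P$, with eigenvalues $p$. In the first term, the $p$th coefficient of $\Delta_0$ is multiplied by at most

$$C\sum_k\frac{\varphi_k(0)^2}{p+k+1}\le C(p+1)^{-1/2}.$$

For the two square-integrable terms, the Cauchy-Schwarz inequality in $k$ gains a factor $(p+1)^{-3/4}$. Hence $A_0$ and $\Delta_0$ lie in $\mathcal H^1$.

*Integral equation.* Let $a(t)=A(t)-A_0$ and $M(t)=N(t)-N_0$. Then $\Delta(t)-\Delta_0=\eta\Delta_0-g_fWa(t)$. Subtracting the stationary equation from Eq. (2) and integrating gives

$$\alpha(t)-\alpha_0=-i\int_0^t[\Delta(s)-\Delta_0-M(s)]_{t-s}\,ds .$$

To take the diagonal, first apply $e^{-\vartheta(\hat n_z+\hat n_{z'})}$ and then let $\vartheta\downarrow0$. Dominated convergence applies because of Eq. (9) and $|\kappa(t-i\vartheta)|\le C|\kappa(t)|$. With Eq. (7), and $*$ denoting convolution in time, we find

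$$a(t)=\int_0^t\phi(s)\,ds+R(t)+(G*a)(t),\tag{10}$$

where

$$\phi=-i\eta\kappa U\Delta_0,\qquad G=ig_f\kappa UW,\qquad R(t)=i\int_0^t\tau[M(s)]_{t-s}\,ds .$$

Regard $\gamma(t)$ as given. Then $M$ is affine in $a$, and Eq. (10) is a linear Volterra equation. By Eqs. (8) and (9), its kernel is bounded by the integrable function $C(1+|\kappa|)$ on both $\mathcal H^0$ and $\mathcal H^1$. Its inhomogeneous term is bounded in $\mathcal H^1$.

After multiplication by a sufficiently fast decaying exponential in time, the Volterra operator is a contraction in both spaces. The unique bounded $\mathcal H^0$ solution, which is $a$, is therefore bounded in $\mathcal H^1$. Equation (9) now gives $\|M(t)\|_*\le C$, and Eq. (8) gives

$$\|R(t)\|_1\le C,\qquad|\langle w,R(t)-R(t')\rangle|\le C\|w\|_M|t-t'|.\tag{11}$$

These bounds remain true if we set $R=0$ for $t<0$. In particular, $R$ is Lipschitz continuous in $\mathcal H^{-1}$.

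*Solution.* Since $\mathcal P$ commutes with $W$, the resolvent kernel has the form

$$\mathcal R(t)=\sum_{k\ge1}G^{*k}(t)=e^{-it\mathcal P}\rho(t),$$

where $\rho(t)$ is a finite matrix acting on the subband indices. We have $|\kappa|=(4\pi|\sin t|)^{-1/2}$. Hence $|\kappa|*|\kappa|\le C\ell$, and the threefold convolution is bounded. It follows that $|\rho(t)|\le C|\sin t|^{-1/2}$, and Eq. (10) is solved by

$$a(t)=\int_0^t(\phi+\mathcal R*\phi)\,ds+R(t)+(\mathcal R*R)(t).\tag{12}$$

Here $\|\mathcal R*\phi(t)\|_1\le C\ell(t)$. The last two terms are Lipschitz continuous in $\mathcal H^{-1}$, by Eq. (11) and the integrability of $\rho$. This proves Eq. (4).

Near $t_n$,

$$\kappa(t_n+s)=\frac{e^{-i(\pi/4)\operatorname{sgn}s}}{\sqrt{4\pi|s|}}\,[1+O(s)],\qquad\|[U(t_n+s)-U(t_n)]\Delta_0\|_{-1}\le C|s| .$$

Moreover, $e^{-i\pi\mathcal P}$ is the reflection $z\to-z$. Integrating Eq. (4) from $t_n$ to $t_n+s$ gives Eq. (5).

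*Spatial average.* Equation (1) gives $V\Delta_{\rm av}=-g_f\int\operatorname{tr}A\,dz$, which corresponds to a constant weight $w$. We treat the terms of Eq. (12) in turn.

The first term is estimated in $L^1$. Since $\|[U(s)-1]\Delta_0\|_{2/3}\le C|s|^{1/6}\|\Delta_0\|_1$, it produces the cusp in Eq. (6) with an error $O(|s|^{2/3})$. Away from the $t_n$ it is Lipschitz continuous. The term $\langle w,R\rangle$ is Lipschitz continuous everywhere by Eq. (11).

In the last term, we move $e^{-is\mathcal P}$ onto the weight. Up to a phase,

$$e^{is\mathcal P}1=|\cos s|^{-1/2}e^{iz^2\tan s},$$

whose multiplier norm is at most $C|\cos s|^{-3/2}$. Using both bounds of Eq. (11), the change of $\langle w,\mathcal R*R\rangle$ over a time step $d$ is at most

$$C\int|\sin s|^{-1/2}\min\bigl\{1,\,|d|\,|\cos s|^{-3/2}\bigr\}\,ds\le C|d|^{2/3}.$$

This completes the proof of Result 1.

### C. Reduced model, long trap

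Result 1 locates the spike in a given trap. To describe the oscillation that precedes it in a long trap, we turn to the reduced BCS model. This is the Anderson approximation with a state-independent matrix element.

Energies are now measured in units of the initial gap, and $\delta=\hbar\omega_\parallel$ is small, with $t_c=\pi/\delta$. The levels are $\varepsilon_j=(j+\theta)\delta$ with $j\in\mathbb Z$ and real $\theta$. They carry a smooth cutoff $e^{-\varepsilon^2/\Omega^2}$, so the model describes a subband whose minimum lies far below the Fermi energy.

Let $E=\sqrt{\varepsilon^2+1}$, and write the density matrix of a level as $(1-X/E)/2$. Starting from the ground state, the equations of motion are

$$i\dot X=[\varepsilon\sigma_3+Q,X],\qquad X(\varepsilon,0)=\varepsilon\sigma_3+\sigma_1,$$

$$Q=\begin{pmatrix}0&\Delta\\ \bar\Delta&0\end{pmatrix},\qquad\Delta(t)=\frac{g_f}{g_i}\int X_{12}(\varepsilon,t)\,dp(\varepsilon).\tag{13}$$

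The initial gap equation makes $p$ a probability measure. Put $w(\varepsilon)=e^{-\varepsilon^2/\Omega^2}/E$. In the trap, $p$ gives the weight $\delta\,w(\varepsilon_j)/Z_\delta$ to each level. In the continuum, $dp=w\,d\varepsilon/Z_0$. Here $Z_\delta$ and $Z_0$ are normalization constants.

We call the two gaps $\Delta^\delta$ and $\Delta^0$. Both exist for all times, because $\|X\|=E$ is conserved and $\int E\,dp<\infty$.

**Result 2.** *Fix $\Omega$ and a positive ratio $g_f/g_i\ne1$.*

*(a) If $g_f<g_i$, there are $y\in(0,1)$ and $C$ such that, for all sufficiently small $\delta$ and all $t\ge0$,*

$$|\Delta^\delta(t)-\Delta^0(t)|\le Ce^{-2y(t_c-t)}.\tag{14}$$

*(b) For either direction of the quench, any $\xi>1$ and any $q>0$, all sufficiently small $\delta$ satisfy*

$$\int_0^{\xi t_c}|\Delta^\delta-\Delta^0|\,dt\ge\delta^{\,q}.\tag{15}$$

For a downward quench, the direction studied in Refs. [7,8], $t_c$ is therefore a sharp threshold. The integrated deviation up to $\xi t_c$ is exponentially small in $1/\delta$ for $\xi<1$. It exceeds every positive power of $\delta$ for $\xi>1$. This holds for quenches of any depth, including those that make the gap vanish dynamically.

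### D. Reduced model: derivation

*Lax matrix.* Put $b=g_i/g_f-1$ and, following Ref. [15],

$$L(u,t)=(1+b)\sigma_3+\int\frac{X(\varepsilon,t)}{u-\varepsilon}\,dp .$$

Equation (13) implies $i\dot L=[u\sigma_3+Q,L]$. Thus $L(u,t)=TL(u,0)T^{-1}$, where $i\dot T=(u\sigma_3+Q)T$ and $T(u,0)=1$. The matrix $T$ is entire in $u$. Since $Q$ is Hermitian,

$$\|T(u,t)^{\pm1}\|\le e^{|\operatorname{Im}u|t},\tag{16}$$

whatever the time dependence of the gap. With $F(u)=\int dp/(u-\varepsilon)$,

$$L(u,0)=(b+uF)\sigma_3+F\sigma_1 .$$

The conserved eigenvalues $\pm\Lambda$ of $L$ obey

$$\Lambda^2=[b+(u+i)F]\,[b+(u-i)F].$$

Below, the subscripts $\delta$ and $0$ distinguish the two systems.

*Effect of the level spacing.* Let $0<\operatorname{Im}u\le y<y'<1$. Apply Poisson summation to $Z_\delta$ and to $uF-1=\int\varepsilon\,dp/(u-\varepsilon)$. Shift the nonzero harmonics to $\operatorname{Im}\varepsilon=\pm y'$. The positive harmonics cross the pole at $\varepsilon=u$, and summing their residues gives

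$$F_\delta-F_0=-\frac{2\pi i}{Z_\delta}\frac{w(u)\,\zeta}{1-\zeta}+O\!\left(\frac{e^{-2y't_c}}{|u|(1+|u|)}\right),\qquad\zeta=e^{2iut_c-2\pi i\theta}.\tag{17}$$

On the line $\operatorname{Im}u=y$ this is $O(e^{-2yt_c}|u|^{-2})$. By the maximum principle, $u(F_\delta-F_0)=O(e^{-2yt_c})$ in the whole half-plane above it.

*Spectral projectors.* Let $g_f<g_i$, so that $b>0$. For $\operatorname{Im}u\ge1$, the numbers $u\pm i$ lie in the closed upper half-plane, while $\operatorname{Im}F<0$. The products $(u\pm i)F$ are then never negative real numbers, so $\Lambda^2\ne0$.

Since $\Lambda_0^2\to(1+b)^2$ at infinity, there is a $y<1$ such that $\Lambda_0^2$ stays away from zero for $\operatorname{Im}u\ge y$. By Eq. (17), so does $\Lambda_\delta^2$ for small $\delta$. Complex conjugation gives the same for $\operatorname{Im}u\le-y$.

Choosing the branch with $\Lambda\to1+b$, we obtain projectors $P^\pm=\tfrac12[1\pm L(u,0)/\Lambda]$ that are analytic for $|\operatorname{Im}u|\ge y$. On the lines $\operatorname{Im}u=\pm y$ they are uniformly bounded, and

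$$\|P^\pm_\delta-P^\pm_0\|\le C|F_\delta-F_0|\le Ce^{-2yt_c}|u|^{-2}.\tag{18}$$

For bounded $u$ this is immediate. For large $u$, use $L(u,0)/\Lambda=(\sigma_3+r\sigma_1)/\sqrt{1+r^2}$ with $r=F/(b+uF)$, together with

$$r_\delta-r_0=\frac{b\,(F_\delta-F_0)}{(b+uF_\delta)(b+uF_0)}.\tag{19}$$

*Comparison identity.* At fixed $t$ and $\delta$, split the entire function $Y=T_\delta T_0^{-1}$ into the four parts

$$Y^{\sigma\sigma'}=T_\delta P_\delta^\sigma P_0^{\sigma'}T_0^{-1},\qquad\sigma,\sigma'=\pm .$$

For $u\to\infty$ with $|\operatorname{Im}u|\ge y$, we have $L(u,t)/\Lambda=\sigma_3+Q(t)/u+O(u^{-2})$. Its eigenvector matrix, normalized to have unit diagonal, is

$$\mathcal V(t)=1+\frac1{2u}\begin{pmatrix}0&-\Delta(t)\\ \bar\Delta(t)&0\end{pmatrix}+O(u^{-2}).$$

Because $T$ maps eigenvectors to eigenvectors,

$$T=\mathcal V(t)\,D\,e^{-iut\sigma_3}\,\mathcal V(0)^{-1}$$

with a diagonal matrix $D$. The equation for $T$ gives $D_{11}=\exp(-i\int_0^t\Delta\,\mathcal V_{21}\,dt')$ and $D_{22}=\exp(-i\int_0^t\bar\Delta\,\mathcal V_{12}\,dt')$. Hence $D=1+O(1/u)$.

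Both systems have the same $\Delta(0)=g_f/g_i$, so $\mathcal V_\delta(0)^{-1}\mathcal V_0(0)=1+O(u^{-2})$. It follows that

$$(Y^{++}+Y^{--})_{12}=\frac{\Delta^0(t)-\Delta^\delta(t)}{2u}+O(u^{-2}),$$

$$Y^{+-}=O(u^{-2})\,e^{-2iut},\qquad Y^{-+}=O(u^{-2})\,e^{2iut}.$$

Now integrate $Y_{12}$ around a large circle, which gives zero. In the strip $|\operatorname{Im}u|\le y$, the function $Y_{12}$ is bounded by Eq. (16) and tends to zero along both edges. By the Phragmén-Lindelöf principle it tends to zero throughout the strip, so the two short arcs there do not contribute.

On the upper arc, $Y^{-+}$ is negligible, and the integral of $Y^{+-}$ can be moved to the line $\operatorname{Im}u=y$. On the lower arc the roles are exchanged. The result is the exact identity

$$i\pi\,[\Delta^0(t)-\Delta^\delta(t)]=\int_{\mathbb R+iy}Y^{+-}_{12}\,du-\int_{\mathbb R-iy}Y^{-+}_{12}\,du .\tag{20}$$

Finally, $P_\delta^\pm P_0^\mp=P_\delta^\pm(P_\delta^\pm-P_0^\pm)$. Inserting Eqs. (16) and (18) into Eq. (20) proves Eq. (14).

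*Sharpness.* Now let $b\ne0$ have either sign. Choose $k>0$ and $0<k'<2k(\xi-1)$ with $2k+k'<q$. Take $u=x+iv$, where

$$x=\Omega\sqrt{k'\ln t_c},\qquad v=\frac{k\ln t_c}{t_c}.$$

Then $|\zeta|=t_c^{-2k}$ and $|w(u)|=t_c^{-k'+o(1)}$. Equation (17) gives $|F_\delta-F_0|=t_c^{-2k-k'+o(1)}$.

For both systems, $\int E\,dp/|u-\varepsilon|\to0$ as $\delta\to0$. Indeed:

- The region $\varepsilon<x/2$ contributes $O(1/x)$.
- The region $|\varepsilon-x|\le1$ contributes $O(e^{-(x-1)^2/\Omega^2}\ln t_c)$, since $v\ge\delta$.
- The rest contributes $O(e^{-x^2/4\Omega^2})$.

Therefore $L(u,t)=(1+b)\sigma_3+o(1)$, uniformly in $t$.

The eigenvector of $L(u,0)$ with eigenvalue near $-(1+b)$ is $(m,1)^T$, where $m=-r/(1+\sqrt{1+r^2})$. By Eq. (19),

$$|m_\delta-m_0|=t_c^{-2k-k'+o(1)}.\tag{21}$$

The vector $\psi(t)=T(m,1)^T$ remains an eigenvector with the same eigenvalue, so it stays nearly parallel to $(0,1)^T$. Consequently

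$$\partial_t|\psi|^2=2v\,\psi^\dagger\sigma_3\psi=-2v\,[1-o(1)]\,|\psi|^2 .$$

The determinant $\det(\psi_\delta,\psi_0)$ starts at $m_\delta-m_0$. Its time derivative is bounded in modulus by $|\Delta^\delta-\Delta^0|\,|\psi_\delta||\psi_0|$. Integrating up to $\xi t_c$ gives

$$|m_\delta-m_0|\le t_c^{-2k\xi+o(1)}+2\int_0^{\xi t_c}|\Delta^\delta-\Delta^0|\,dt .$$

Since $2k\xi>2k+k'$, the first term on the right is negligible compared with Eq. (21). Because $2k+k'<q$ and $t_c=\pi/\delta$, Eq. (15) follows.

## IV. Conclusion

We have shown that $t_c=1/(2f_\parallel)$ is an exact property of the nonlinear BdG dynamics in a harmonic trap. It requires neither a weak quench, nor zero temperature, nor the Anderson approximation. At every multiple of $t_c$ the pair amplitude has a square-root cusp, whose coefficient is fixed by the quench and the initial gap alone. In the reduced model, $t_c$ is also the sharp limit of exponential agreement with the continuum dynamics after any downward quench.

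Both results are mean-field statements without the Hartree term. Result 1 keeps finitely many subbands and all axial states, and does not cover the renormalized limit of infinitely many subbands. An energy cutoff $E_c$, as used in numerical work, rounds the cusp. We expect the rounding time to be of order $\hbar/E_c$, but have not estimated it. Result 2 assumes a constant matrix element and no nearby subband minimum, and its upper bound remains open for upward quenches. The resonant and off-resonant damping laws are not addressed here.
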